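# The Dip of Unpaired Fermions in a Strongly Attractive Lattice Gas: Exact Results

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the exact ground state of trapped lattice fermions with local attraction and pair tunneling. The boundaries of the empty and the completely filled phase are determined exactly, and both transitions are shown to be continuous. For wide traps we prove that the density of unpaired fermions has a central dip. It appears before the center is filled and becomes an exponentially empty hole at a known chemical potential. This holds at every coupling for which two fermions bind. In the limit of high dimension we obtain the whole profile and find that the dip sets in exactly at half filling.

## 1. Introduction

Feshbach resonances and optical lattices make it possible to prepare Fermi gases with adjustable attraction, tunneling and filling [1]. With growing attraction the Cooper pairs shrink to molecules [2], which may tunnel as a whole [3]. The resulting Hamiltonian is known in solid-state physics as the Penson–Kolb–Hubbard model [4]. Fialko, Gammal and Ziegler [5] solved its saddle-point equations numerically for a harmonic trap on a $30\times30$ lattice. For some parameter values they found a dip in the density of unpaired fermions at the trap center. The dip was absent from their Thomas–Fermi approximation, and they attributed it to gradient terms.

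Later work on trapped gases has mostly dealt with the model without pair tunneling. Singly occupied sites are now imaged and compared with Monte Carlo data [6], particle–hole symmetry has been tested [7], and in one dimension the Bethe ansatz has been combined with the Thomas–Fermi approximation [8]. The two-body problem is well understood, but its use at finite density requires that molecules do not form clusters [9]. On the rigorous side, Lieb's spin-reflection positivity [10] has recently been joined by theorems of Lee–Yang type [11,12] and by a proof of pair condensation in the half-filled Hubbard model at strong attraction [12]. These theorems do not concern trap profiles, and we know of no earlier proof of the dip.

In this paper we derive the dip from the many-body Hamiltonian itself. We first show that molecules never cluster, which gives the exact phase boundaries at nonzero single-fermion tunneling. We then prove that the Thomas–Fermi approximation is exact for wide traps, so that gradient terms are not needed for the dip. Finally we estimate the density of unpaired fermions. The dip exists for all couplings with a two-body bound state, which in one and two dimensions means all attractive couplings. For large local attraction in two dimensions, a central filling above $3/4$ suffices. In high dimension the threshold is $1/2$.

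## 2. Model

Let $\Lambda$ be a box in $\mathbb Z^d$ or a torus of even side $L\ge6$, and put $z=2d$. The Hamiltonian of Ref. [5] is

$$H=-\frac tz\sum_{\sigma}\sum_{\langle x,y\rangle}c^\dagger_{x\sigma}c_{y\sigma}-\frac Jz\sum_{\langle x,y\rangle}b_x^\dagger b_y-U\sum_x n_{x\uparrow}n_{x\downarrow}-\sum_x\mu_x(n_{x\uparrow}+n_{x\downarrow}).\tag1$$

Here $b_x=c_{x\downarrow}c_{x\uparrow}$, the sums run over ordered pairs of neighbors, and $t,U>0$, $J\ge0$. The filling is $n_x=\langle n_{x\uparrow}+n_{x\downarrow}\rangle/2$. The density of unpaired fermions is

$$s_x=\langle Q_x\rangle,\qquad Q_x=(n_{x\uparrow}-n_{x\downarrow})^2 .$$

Its mean-field factorization is the quantity $n^f_\uparrow+n^f_\downarrow$ computed in Ref. [5].

With $\nu_x=\mu_x+U/2$, and after adding the constant $\sum_x\nu_x$, the last two terms of Eq. (1) become

$$\frac U2\sum_xQ_x-\sum_x\nu_x(n_{x\uparrow}+n_{x\downarrow}-1).\tag2$$

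The particle–hole transformation $c_{x\sigma}\to(-1)^{x_1+\dots+x_d}c^\dagger_{x\sigma}$ preserves $Q_x$ and both tunneling terms, and it reverses $\nu_x$.

For constant $\nu$, let $-p(\nu,U)$ be the infinite-volume ground-state energy per site in the normalization (2). It differs from the value for a cube of side $\ell$ by $O(1/\ell)$, as one sees by cutting bonds. The function $p$ is convex, even in $\nu$, and at least $|\nu|$. We define

$$n(\nu)=\tfrac12(1+\partial_\nu p),\qquad s_-(\nu)=-2\,\partial_U^+p,\qquad s_+(\nu)=-2\,\partial_U^-p,\tag3$$

where $\partial_U^\pm$ are the right and left derivatives. The filling $n(\nu)$ exists outside a countable set of $\nu$, which we ignore. The symbol $s(\nu)$ stands for any value in $[s_-,s_+]$. Since $\int p\,d\nu$ over a bounded interval is convex in $U$, we have $s_-=s_+$ for almost every $\nu$, except for countably many $U$.

Let $s_L$ be the unpaired density in a ground state on the torus. The variational principle and convexity give

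$$\limsup_L s_L(U')\le s_-(U)\quad (U'>U),\qquad \liminf_L s_L(U')\ge s_+(U)\quad (U'<U),$$

and similarly for $n$. Bounds on large tori that are locally uniform in $(\nu,U)$ therefore carry over to the quantities (3).

We assume throughout that two fermions bind. This means that

$$1=(U+J)\,I_1(\lambda),\qquad I_j(\lambda)=\int\frac{d^dk}{(2\pi)^d}\frac1{(\lambda+2\epsilon_k)^j},\qquad\epsilon_k=-\frac td\sum_i\cos k_i,\tag4$$

has a root $\lambda>2t$. This is always so for $d\le2$, and it is so in every dimension if $U+J>2t$. Jensen's inequality gives $\lambda>U+J$. We set

$$\nu_c=\frac{\lambda-U}2>\frac J2 .\tag5$$

The letters $C$ and $c$ denote positive constants that do not depend on the volume.

## 3. Matrix representation

Following Lieb [10], we regard the coefficients of a state $\sum W_{AB}\,c^\dagger_{A\uparrow}c^\dagger_{B\downarrow}|0\rangle$ as a matrix $W$ on the Fock space of spinless fermions $c_x$. The scalar product is $\langle W,W'\rangle=\mathrm{Tr}\,W^\dagger W'$, and Eq. (1) acts as

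$$HW=KW+WK-\sum_{x,y}u_{xy}A_{xy}WA_{xy}^\dagger .\tag6$$

Here $A_{xy}=c_x^\dagger c_y$, the operator $K=\sum h_{xy}A_{xy}$ is the one-body part of Eq. (1), and $u_{xy}=U\delta_{xy}+(J/z)\delta_{|x-y|,1}\ge0$.

Lieb's argument applies to Eq. (6) as follows. By the Trotter formula, $e^{-H}$ preserves positive semidefinite matrices. Hence $\langle W,e^{-H}W\rangle\le\langle|W|,e^{-H}|W|\rangle$ for Hermitian $W$. Since $H$ commutes with $W\to W^\dagger$, there is a ground state $W\ge0$, both in the full space and in each sector $N_\uparrow=N_\downarrow=N$. Its diagonal blocks are ground states too, so the overall minimum is attained in such a sector.

Within the sector, the eigenvalue equation shows that the kernel of a ground state $W\ge0$ is invariant under $K$ and all $A_{xx}$. These operators act irreducibly, so $W>0$. Every Hermitian ground state is therefore definite, and the ground state of the sector is unique. By a ground state we mean one of these states with the lowest overall energy. It has $\langle n_{x\uparrow}\rangle=\langle n_{x\downarrow}\rangle$, and on the torus it has all the lattice symmetries.

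We now compare $N$ molecules with one. Consider the torus with constant $\mu$, and let $\mathcal A$ be its adjacency matrix divided by $z$. Let $\lambda_L>2t$ solve Eq. (4) with the integral replaced by the momentum average, so that $\lambda_L\to\lambda$. The matrix

$$w=(\lambda_L-2t)(\lambda_L-2t\mathcal A)^{-1}$$

satisfies $0<w\le1$ and has positive entries and unit row sums. It is an eigenvector of Eq. (6) for $N=1$, with eigenvalue $E_2=-\lambda_L-2\mu$. Put $X_x=\sum_yw_{xy}c_xc_y$ and $P_x=X_x^\dagger X_x$. We claim that in the sector with $N$ pairs

$$\tilde H:=H-U\sum_xP_{x\uparrow}P_{x\downarrow}\ \ge\ NE_2 .\tag7$$

To prove this, let $\Gamma>0$ be the $N$-fold antisymmetric tensor power of $w$, which represents a BCS state with $N$ pairs. For a one-particle vector $f$,

$$c^\dagger(f)\Gamma^{1/2}=\Gamma^{1/2}c^\dagger(w^{-1/2}f),\qquad c(f)\Gamma^{1/2}=\Gamma^{1/2}c(w^{1/2}f).$$

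With $\alpha_x=w^{-1/2}|x\rangle$ and $\beta_y=w^{1/2}|y\rangle$, the anticommutation relations give

$$A_{xy}\Gamma A^\dagger_{xy}=\Gamma^{1/2}\big[w_{yy}\,c^\dagger(\alpha_x)c(\alpha_x)-\Pi_{xy}\big]\Gamma^{1/2},\qquad \Pi_{xy}=c^\dagger(\alpha_x)c^\dagger(\beta_y)c(\beta_y)c(\alpha_x)\ge0 .$$

The one-body terms in $\Gamma^{-1/2}(H\Gamma)\Gamma^{-1/2}$ add up to the second quantization of

$$w^{-1/2}\Big(hw+wh-\sum_{x,y} u_{xy}w_{yy}|x\rangle\langle x|\Big)w^{-1/2}=E_2 .$$

Thus

$$H\Gamma=NE_2\,\Gamma+\sum_{x,y}u_{xy}\,\Gamma^{1/2}\Pi_{xy}\Gamma^{1/2}.\tag8$$

Moreover $X_x\Gamma^{1/2}=\Gamma^{1/2}Z$, where $Z=c(w^{1/2}|x\rangle)\,c(w^{3/2}|x\rangle)$ has norm at most 1. It follows that

$$P_x\Gamma P_x\le X_x^\dagger\Gamma X_x=\Gamma^{1/2}\Pi_{xx}\Gamma^{1/2}.$$

So $\tilde H\Gamma-NE_2\Gamma$ is a positive semidefinite matrix. The operator $\tilde H$ has the same structure as Eq. (6) and therefore has a ground state $\tilde W\ge0$ in the sector. Taking the scalar product with $\tilde W$, and using $\langle\tilde W,\Gamma\rangle>0$, proves Eq. (7). The last step is the Collatz–Wielandt argument of Perron–Frobenius theory. The remainder in Eq. (8) expresses the Pauli repulsion between molecules.

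**Result 1.** *One has $p(\nu)=|\nu|$ if and only if $|\nu|\ge\nu_c$. The lattice is empty for $\nu<-\nu_c$ and completely filled for $\nu>\nu_c$. In between $0<n<1$, and $n(\nu)$ tends continuously to $0$ and $1$ at the two boundaries.*

Indeed, at $\mu=-\lambda_L/2$, Eq. (7) gives $H\ge0$ in every balanced sector and hence on the whole Fock space. Let $\Omega\subset\mathbb Z^d$ be finite, with Hamiltonian $H_\Omega$ and fermion number $\mathcal N_\Omega$. Embedding $\Omega$ in an otherwise empty torus and letting $L\to\infty$, we obtain, for $\delta\ge0$,

$$H_\Omega\ge\delta\,\mathcal N_\Omega\qquad\text{if }\nu_x\le-\nu_c-\delta\text{ on }\Omega .\tag9$$

Conversely, for $\nu>-\nu_c$ the bound state $w$, cut off to a large cube, has negative energy. Tiling the lattice with such cubes gives $p>-\nu$. Particle–hole symmetry gives the corresponding statements at $+\nu_c$, and convexity gives $0<n<1$ in between. Continuity follows from the extra term in Eq. (7) and is proved in Appendix A.

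As $t\to0$, $\nu_c$ tends to $J/2$, the boundary found in Ref. [5] for $t=U=0$. In two dimensions Eq. (4) reads $\lambda=(U+J)\,\frac2\pi\mathbf K(2t/\lambda)$, where $\mathbf K$ is the complete elliptic integral as a function of its modulus.

## 4. Ground state of the trapped system

We take $\nu_x=\nu_0-\gamma|x|^2$ with $\nu_0=\mu+U/2$, on the box $|x_i|\le R/\sqrt\gamma$ with fixed $R^2>\nu_0+\nu_c$. The macroscopic position is $r=\sqrt\gamma\,x$. We begin with an estimate that holds for any potential and any system size.

**Result 2.** *Let $\delta>0$. Suppose that $\nu_y\ge\nu_c+\delta$ for all $y$ with $|y-x|_\infty\le2\ell$, or that $\nu_y\le-\nu_c-\delta$ for all these $y$. Then*

$$s_x\le2(4\ell+1)^d\Big(1+\frac{\delta}{t+J/2}\Big)^{-\ell}.\tag{10}$$

By symmetry it suffices to treat the second case. Let $\Omega_k$ be the part of $\Lambda$ with $|y-x|_\infty\le k$, and let $N(k)=\langle\mathcal N_{\Omega_k}\rangle$. Replacing the state inside $\Omega_k$ by the vacuum cannot lower the energy. Therefore $\langle H_{\Omega_k}\rangle\le-\langle H_\partial\rangle$, where $H_\partial$ contains the bonds that leave $\Omega_k$.

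By the Cauchy–Schwarz inequality, each such bond contributes at most $(t+J/2)/z$ times the mean number of fermions on its two sites. Together with Eq. (9) this gives

$$\delta\,N(k-1)\le\delta\,N(k)\le(t+J/2)\,[N(k+1)-N(k-1)].$$

Iterating, and using $s_x\le N(0)$ and $N(2\ell)\le2(4\ell+1)^d$, proves Eq. (10).

In the harmonic trap we may take $\ell$ proportional to $\gamma^{-1/2}$. Hence $s_x\le Ce^{-c/\sqrt\gamma}$ wherever $|\nu_x|$ exceeds $\nu_c$ by a fixed amount.

The rest of the profile is determined by the homogeneous gas. We regard $n_x$ and $s_x$ as step functions of $r$. Their weak limit points as $\gamma\to0$ will be called limiting profiles.

**Result 3.** *The Thomas–Fermi approximation is exact for wide traps. The limiting filling is $n(\nu_0-r^2)$, and every limiting profile of unpaired fermions lies between $s_-(\nu_0-r^2)$ and $s_+(\nu_0-r^2)$ almost everywhere.*

The proof is the standard convexity argument [13]. Replace $U$ in Eq. (2) by $U+\varepsilon f(\sqrt\gamma x)$, with $f\ge0$ continuous, and call the ground-state energy $E(\varepsilon)$. Cutting the box into cubes of side $\ell$ changes the energy per site by $O(1/\ell)$. Within each cube the parameters become constant as $\gamma\to0$. Letting $\ell\to\infty$ afterwards, we find

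$$\gamma^{d/2}E(\varepsilon)\to-\int p\big(\nu_0-r^2,\,U+\varepsilon f(r)\big)\,d^dr .$$

The variational principle gives $E(\varepsilon)-E(0)\le\frac\varepsilon2\sum_xf(\sqrt\gamma x)\,s_x$. We multiply by $\gamma^{d/2}/\varepsilon$, let $\gamma\to0$, and then let $\varepsilon\to\pm0$. This places all limit points of $\gamma^{d/2}\sum_xfs_x$ between $\int fs_-$ and $\int fs_+$. Perturbing $\nu$ instead gives the filling.

## 5. Calculation of the density of unpaired fermions

It remains to estimate the even function $s(\nu)$.

**Result 4.**

*(a) For $|\nu|<\nu_c$ one has $s\ge c\,(p-|\nu|)^4>0$.*

*(b) As $|\nu|\uparrow\nu_c$,*

$$s=\Big[2\Big(1-\frac{I_1(\lambda)^2}{I_2(\lambda)}\Big)+O\big(\sqrt{\nu_c-|\nu|}\big)\Big]\min(n,1-n).\tag{11}$$

*(c) For fixed $d$, $t$ and $J>0$, as $U\to\infty$,*

$$1-\frac{4|\nu|}J-O(U^{-1/2})\ \le\ \frac{dU^2}{t^2}\,s\ \le\ 4n(1-n)+\frac1{2d}+O(U^{-1/2}).\tag{12}$$

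*(d) For fixed $t$, $U$ and $J>0$ with $U+J>2t$, as $d\to\infty$,*

$$s=\frac{4t^2}{d\,(U+J)^2}\Big[n_0(\nu)+O(d^{-1/4})\Big],\qquad n_0(\nu)=\max\Big(\frac{J^2-4\nu^2}{4J^2},0\Big).\tag{13}$$

*The errors in (c) and (d) are uniform in $\nu$.*

Part (b) follows from Result 1. Take $\nu=\nu_c-\eta$. The convex function $p$ lies above its supporting plane at $(\nu,U)$, whose slopes are $2n-1$ and $-s/2$. We evaluate this at the point $(\nu_c(U'),U')$, where $p=\nu_c(U')$, and use $p(\nu,U)\ge\nu$. The result is

$$s\,(U'-U)\ge-4(1-n)\,[\nu_c(U')-\nu].$$

The choices $U'=U\pm\sqrt\eta$ give $s=(1-n)[-4\,\partial_U\nu_c+O(\sqrt\eta)]$. Equation (4) gives $\partial_U\lambda=I_1^2/I_2<1$, which proves Eq. (11).

For the other parts we work on the torus in the normalization (2). We may assume $|\nu|\le\nu_c$, since $s=0$ otherwise. Fix a site $x$ and expand the ground state as

$$\psi=\psi_0+c^\dagger_{x\uparrow}\psi_\uparrow+c^\dagger_{x\downarrow}\psi_\downarrow+b^\dagger_x\psi_2 ,$$

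where the four components have $x$ empty. Then $s=2\|\psi_\uparrow\|^2$.

Let $H'$ be the Hamiltonian with the site $x$ removed, $E$ the ground-state energy of the full torus, and $G=H'-E$. Trial states with $x$ empty or full show that $G\ge|\nu|$. With

$$\kappa=\frac t{\sqrt z},\qquad a_\sigma=z^{-1/2}\sum_{y\sim x}c_{y\sigma},\qquad M=z^{-1}\sum_{y\sim x}b_y,$$

three components of the Schrödinger equation are

$$\begin{aligned}(G+U/2)\psi_\uparrow&=\kappa\,\phi,\qquad\phi:=a_\uparrow\psi_0+a^\dagger_\downarrow\psi_2,\\ (G+\nu)\psi_0&=JM^\dagger\psi_2+\kappa\,(a^\dagger_\uparrow\psi_\uparrow+a^\dagger_\downarrow\psi_\downarrow),\\ (G-\nu)\psi_2&=JM\psi_0+\kappa\,(a_\downarrow\psi_\uparrow-a_\uparrow\psi_\downarrow).\end{aligned}\tag{14}$$

Write $-T$ for the single-fermion tunneling energy per site. Since $\|\phi\|\le\sqrt2$, we have

$$s\le16\kappa^2/U^2,\qquad|T|\le2\kappa\sqrt s .\tag{15}$$

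To solve the first equation in (14), we show that $\phi$ is close to an eigenvector of $G$. For $y\sim x$,

$$\begin{aligned}[H',c_{y\uparrow}]&=\nu c_{y\uparrow}+\tfrac U2c_{y\uparrow}(1-2Q_y)+\tfrac1z{\sum_{y'}}'\big(t\,c_{y'\uparrow}+J\,c^\dagger_{y\downarrow}b_{y'}\big),\\ [H',c^\dagger_{y\downarrow}]&=-\nu c^\dagger_{y\downarrow}+\tfrac U2c^\dagger_{y\downarrow}(1-2Q_y)+\tfrac1z{\sum_{y'}}'\big(-t\,c^\dagger_{y'\downarrow}+J\,c_{y\uparrow}b^\dagger_{y'}\big),\end{aligned}$$

where $y'$ runs over the neighbors of $y$ other than $x$. We combine these relations with the last two equations in (14). The terms with $\nu$ cancel, and

$$(G+U/2)\phi=U\phi+J(F_1+F_2)+R_U+R_t,\tag{16}$$

with

$$F_1=a_\uparrow M^\dagger\psi_2+a^\dagger_\downarrow M\psi_0,\qquad F_2=z^{-3/2}\sum_{y\sim x}{\sum_{y'}}'\big(c^\dagger_{y\downarrow}b_{y'}\psi_0+c_{y\uparrow}b^\dagger_{y'}\psi_2\big),$$

$$R_U=-Uz^{-1/2}\sum_{y\sim x}\big(c_{y\uparrow}Q_y\psi_0+c^\dagger_{y\downarrow}Q_y\psi_2\big).$$

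The vector $R_t$ collects the terms proportional to $t$. The operator $\sum_y\sum'_{y'}c_{y'\sigma}$ has norm at most $\sqrt2\,z$, so $\|R_t\|\le5\kappa$.

Appendix B shows that the terms of such sums over $y$ are nearly orthogonal. Let $Y$ be the set of neighbors $y$ of $x$ with $y+\hat e\ne x$, for a fixed unit vector $\hat e$. Let $\chi_y=\rho^0_y\psi_0+\rho^2_y\psi_2$, where the $\rho^i_y$ are translates of bounded odd operators on $\{y,y+\hat e\}$ with $Q_y\rho^i_y=\rho^i_y(1-Q_y)$. Then

$$\Big\|z^{-1/2}\sum_{y\in Y}\chi_y\Big\|=\Big(z^{-1}\sum_{y\in Y}\|\chi_y\|^2\Big)^{1/2}+O(s^{1/4}),\tag{17}$$

uniformly in $d$. If the operators act on $y$ alone, $Y$ may contain all neighbors.

For a bond, let $g=\mathrm{Re}\langle b^\dagger_xb_y\rangle$, and let $q\ge2|g|$ be the probability that one site is empty and the other full. Then $\|c_{y\uparrow}\psi_0+c^\dagger_{y\downarrow}\psi_2\|^2=q+2g+O(s)$, and Eq. (17) gives

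$$\|\phi\|^2=q+2g+O(s^{1/4}),\qquad\|R_U\|\le CUs^{1/4}.\tag{18}$$

We also need the energy. With $m=n-\frac12$,

$$-E/|\Lambda|=T+Jg+2\nu m-Us/2 .\tag{19}$$

**Part (a).** The right side of Eq. (16) is bounded. Hence $\kappa\|\phi\|^2=\langle\psi_\uparrow,(G+U/2)\phi\rangle\le C\sqrt s$. By Eq. (18), $4g\le q+2g\le Cs^{1/4}$. Equations (15) and (19) then give $-E/|\Lambda|-|\nu|\le Cs^{1/4}$, which is the assertion.

For the last two parts put $\omega=\nu/J$. Comparing Eq. (19) with the product states $\prod_y(\xi+\xi'b^\dagger_y)|0\rangle$ gives

$$g+2\omega m\ge\tfrac14+\omega^2-\max(|\omega|-\tfrac12,0)^2-T/J .\tag{20}$$

For bounds in the other direction we use an estimate on a star, in the manner of Anderson [14]. Introduce the pseudospin $S^+_y=b_y^\dagger$, $S^3_y=(n_{y\uparrow}+n_{y\downarrow}-1)/2$, which vanishes on singly occupied sites. Write $S=S_x$, and let $\bar S$ be the average over the neighbors of $x$. Then

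$$|\bar S|^2\le\frac14+\frac1{2z},\qquad[\bar S^1,\bar S^2]=\frac iz\bar S^3\ \text{ and cyclically},\qquad g=\langle S^1\bar S^1+S^2\bar S^2\rangle .$$

For a vector $B$ of Hermitian even operators on the neighbors,

$$(2S\cdot B)^2=(1-Q_x)|B|^2+2i\,S\cdot(B\times B).\tag{21}$$

**Part (c).** Here $s=O(U^{-2})$, so Eqs. (16) and (18) give $(G+U/2)\phi=U\phi+O(U^{1/2})$. We apply $(G+U/2)^{-1}$, whose norm is at most $2/U$, and use Eq. (14). This yields

$$s=\frac{t^2}{dU^2}\big[q+2g+O(U^{-1/2})\big].$$

The lower bound in Eq. (12) is trivial for $|\omega|>\frac12$. Otherwise it follows from $q+2g\ge4g$ and Eq. (20).

For the upper bound take $B=(\bar S^1,\bar S^2,2m-\bar S^3)$ and $v=2\langle S\cdot B\rangle$. Then $\langle|B|^2\rangle=\langle|\bar S|^2\rangle$, and the last term of Eq. (21) has expectation $(v-4m^2)/z$. Thus $v^2\le\frac14+\frac1{2z}+\frac vz$, so that $v\le\frac12+\frac1z$. Since $q\le\frac12-2\langle S^3\bar S^3\rangle$, we obtain

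$$q+2g\le\tfrac12+v-4m^2\le4n(1-n)+\frac1z .$$

**Part (d).** Now $s$ and $T$ are $O(1/z)$. Equation (4) gives

$$\lambda-(U+J)=(U+J)\int\frac{d^dk}{(2\pi)^d}\frac{4\epsilon_k^2}{\lambda^2-4\epsilon_k^2}=O(1/z),$$

so $|\omega|\le\frac12+O(1/z)$. Take $B=(\bar S^1,\bar S^2,\omega)$. The last term of Eq. (21) is then at most $1/(2z)$. The inequality $2S\cdot B\le(2S\cdot B)^2+\frac14$ leads to

$$g+2\omega m\le\tfrac14+\omega^2+\frac1{2z}-\tfrac12\big\langle(\bar S^3-\omega)^2\big\rangle .$$

Comparison with Eq. (20) gives $\langle(\bar S^3-\omega)^2\rangle=O(1/z)$. Consequently, with errors $O(z^{-1/2})$, we have $m=\omega$, $g=n_0(\nu)$ and $\langle S^3\bar S^3\rangle=\omega^2$.

Let

$$\Theta_{xy}=1-\tfrac34(1-Q_x)(1-Q_y)-S_x\cdot S_y .$$

This is the projector onto the complement of the three symmetric bond states without unpaired fermions. The estimates just obtained show that $\langle\Theta_{xy}\rangle=O(z^{-1/2})$. Since $0\le q-2g\le2\langle\Theta_{xy}\rangle$, Eq. (18) becomes

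$$\|\phi\|^2=4n_0+O(z^{-1/4}).\tag{22}$$

With $D_y=b_y^\dagger b_y$, consider the four vectors

$$c_{y\uparrow}\psi_0-c^\dagger_{y\downarrow}\psi_2,\qquad b^\dagger_y\psi_2-D_y\psi_0,\qquad b_y\psi_0-(1-D_y)\psi_2,$$

$$c^\dagger_{y\downarrow}b_{y'}\psi_0+c_{y\uparrow}b^\dagger_{y'}\psi_2-c_{y\uparrow}\psi_0 .$$

Each results from a fixed linear map on the sites $x,y,y'$. Direct substitution shows that it vanishes when all three sites are in the same state $(\xi+\xi'b^\dagger)|0\rangle$. Such products span the kernel of $\Theta_{xy}+\Theta_{yy'}$. All four vectors therefore have norm $O(z^{-1/4})$.

We write $y'=y+\hat e$, apply Eq. (17) to the fourth vector, and average over $\hat e$. This gives $F_2=a_\uparrow\psi_0+O(z^{-1/4})$.

Let $\bar D$ be the average of $D_y$ over the neighbors of $x$. The second and third vectors, together with $\|[a_\sigma,\bar D]\|\le z^{-1/2}$, give

$$F_1=a^\dagger_\downarrow\psi_2+\bar D\,(a_\uparrow\psi_0-a^\dagger_\downarrow\psi_2)+O(z^{-1/4}).$$

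The middle term is $O(z^{-1/4})$, by Eq. (17) applied to the first vector. Equation (16) now reads

$$(G+U/2)\phi=(U+J)\phi+O(z^{-1/4}).$$

Hence $\psi_\uparrow=\kappa\,[\phi+O(z^{-1/4})]/(U+J)$, and Eq. (22) proves Eq. (13). $\square$

We now return to the trap. By part (a), $s\ge c_0>0$ for $|\nu|\le\nu_c/2$. By part (b) and the continuity in Result 1, $s\le c_0/2$ for all $\nu$ above some $\nu_*\in(\nu_c/2,\nu_c)$. Combining this with Results 2 and 3 and with parts (c) and (d), we arrive at the main statement.

**Result 5.** *Let $t,U>0$ and $J\ge0$ admit a two-body bound state. Every limiting profile of unpaired fermions has the following properties.*

1. *It is positive exactly on the region $\nu_0-\nu_c<r^2<\nu_0+\nu_c$, up to null sets.*
2. *There is a $\nu_*<\nu_c$ such that the profile has a dip for every $\nu_0>\nu_*$. Throughout the central ball $r^2<\nu_0-\nu_*$ it is at most half of its minimum on the shell $|r^2-\nu_0|\le\nu_c/2$. For $\nu_*<\nu_0<\nu_c$ the center is not completely filled.*
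3. *The dip is a hole of positive radius if and only if $\mu>\mu_c=\lambda/2-U$. The radius is $\sqrt{\mu-\mu_c}$, and on every smaller ball $s_x\le Ce^{-c/\sqrt\gamma}$.*
4. *Fix $d$, $t$, $J>0$ and a number $n_1>\frac12\big(1+(2d)^{-1/2}\big)$. For all sufficiently large $U$ there is a dip whenever the central filling exceeds $n_1$. This bound on $n_1$ is $3/4$ for $d=2$.*
5. *For $J>0$, $U+J>2t$ and $d\to\infty$, the profile multiplied by $d$ converges uniformly to $4t^2n_0(\nu_0-r^2)/(U+J)^2$. This function has a dip if and only if $\nu_0>0$, that is, if the center is more than half filled. Its relative depth is $\min(4\nu_0^2/J^2,1)$.*

The function $n_0$ is the saddle-point condensate density of Ref. [5], with $\mu$ replaced by $\nu$. In high dimension the unpaired density is thus proportional to it. Equation (14) explains why. Unpaired fermions are produced by tunneling across bonds that join a full and an empty site, and such bonds become rare on both sides of half filling.

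Both two-dimensional parameter sets of Ref. [5] with $t>0$ have $t/(U+J)=0.2$. The power series of $\mathbf K$ then gives $\lambda\approx1.040\,(U+J)$. For $t=0.3J$ and $U=0.5J$ the hole opens at $\mu_c\approx0.28J$. For $t=0.5J$ and $U=1.5J$ it opens at $\mu_c\approx-0.20J$. In the second case a wide trap with $\mu=0$ has a complete hole, whereas Fig. 4 of Ref. [5] shows no dip. That calculation uses a fixed trap strength and contains no Hartree shift of $\mu$, so its chemical potentials are not directly comparable with ours.

In conclusion, the central dip is a property of the exact ground state, and in wide traps it is a local effect governed by the filling. We have located its completion into a hole for all couplings with bound pairs, and its onset in the limit of high dimension. We have not determined the onset at finite $d$, so the individual parameter points of Ref. [5] with $\mu<\mu_c$ are not decided here. Nor have we proved off-diagonal long-range order, which none of the arguments requires.

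## Appendix A. Continuity at the phase boundary

We show that $n\to0$ as $\eta=\nu+\nu_c\downarrow0$. The argument is a quantitative form of Lieb's uniqueness proof; a related one is used for another purpose in Ref. [15].

Let $W\ge0$ be a normalized ground state on a large torus. Its energy $E$ in the normalization (1) is at most $0$. Put $X=X_x$. Equation (7) and translation invariance give

$$\|XWX^\dagger\|^2=\langle P_{x\uparrow}P_{x\downarrow}\rangle\le3\eta/U .$$

For any operator $O$ we have

$$\|OW\|^2=\langle W^{1/2}O^\dagger OW^{1/2},W\rangle\le\|OWO^\dagger\| .\tag{A.1}$$

Hence $\|XW\|\le C\eta^{1/4}$.

With $\Delta_{ij}=[X,A_{ij}]$, Eq. (6) gives

$$(H-E)(XWX^\dagger)=\sum_{i,j}u_{ij}\,\Delta_{ij}W\Delta_{ij}^\dagger+\Big([K,X]WX^\dagger+\sum_{i,j}u_{ij}\,\Delta_{ij}WX^\dagger A_{ij}^\dagger+\text{h.c.}\Big).\tag{A.2}$$

Because $\sum_yw_{xy}=1$, the operator norms obey $\|[K,X]\|+\sum u_{ij}\|\Delta_{ij}\|\le C$. The bracket in Eq. (A.2) therefore has norm at most $C\|XW\|$.

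For $y\neq x$ put $O=c_xc_y$ and $\Phi=OWO^\dagger\ge0$. The analogue of Eq. (A.2) for $O$ shows that $\|(H-E)\Phi\|\le C$. So the scalar product of $\Phi$ with the left side of Eq. (A.2) is also at most $C\|XW\|$ in modulus.

Every term of the first sum has a nonnegative scalar product with $\Phi$, and $\Delta_{yy}=w_{xy}O$. Keeping only this term gives $Uw_{xy}^2\|\Phi\|^2\le C\eta^{1/4}$. By Eq. (A.1),

$$\langle n_{x\uparrow}n_{y\uparrow}\rangle=\|OW\|^2\le\|\Phi\|\le C\eta^{1/8}/w_{xy}.$$

For fixed $x-y$, the geometric series for $w$ bounds $w_{xy}$ from below uniformly in $L$. The second moment of the number of $\uparrow$ fermions in a cube of side $\ell$ then gives

$$n^2\le\ell^{-d}+C_\ell\,\eta^{1/8}.$$

We let $L\to\infty$, then $\eta\to0$, and finally $\ell\to\infty$.

## Appendix B. Summation over neighboring sites

We prove Eq. (17). The constants here depend only on a bound for the norms of the local operators.

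First let $R_y=R_yQ_y$ be translates of an odd operator on $\{y,y+\hat e\}$. Put

$$R(k)=|\Lambda|^{-1/2}\sum_ye^{iky}R_y,\qquad f(k)=\|R(k)\psi\|^2 .$$

The operators $R_y$ and $R^\dagger_{y'}$ anticommute unless $y'\in\{y,y\pm\hat e\}$. Hence $f(k)\le\|\{R(k),R(k)^\dagger\}\|\le C$. The momentum average of $f$ is $\|R_y\psi\|^2\le Cs$.

The average of $z^2(\epsilon_k/t)^4$ is the number of closed walks of four steps divided by $z^2$, which is at most $3$. Denoting momentum averages by a bar, translation invariance and the Cauchy–Schwarz inequality give

$$\Big\|z^{-1/2}\sum_{y\sim x}R_y\psi\Big\|^2=\overline{z(\epsilon_k/t)^2f(k)}\le\big(3\,\overline{f^2}\,\big)^{1/2}\le C\sqrt s .\tag{B.1}$$

Omitting one neighbor changes the norm by $O(\sqrt s)$, so the bound also holds for the sum over $Y$. That sum does not act on the site $x$, so we may also replace $\psi$ by $\psi_0$ or $\psi_2$.

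Now split $\rho^i_y=\rho^i_yQ_y+Q_y\rho^i_y$. By Eq. (B.1), the first part changes both sides of Eq. (17) by $O(s^{1/4})$. We may therefore assume $\rho^i_y=Q_y\rho^i_y$. The supports $\{y,y+\hat e\}$ with $y\in Y$ are disjoint, so the operators at different $y$ anticommute, and

$$\sum_{y\ne y'}\langle\rho^i_y\psi_i,\rho^j_{y'}\psi_j\rangle=-\Big\langle\sum_y\rho^{j\dagger}_y\psi_i,\sum_y\rho^{i\dagger}_y\psi_j\Big\rangle+\sum_y\langle\rho^{j\dagger}_y\psi_i,\rho^{i\dagger}_y\psi_j\rangle .$$

Equation (B.1) applies to the adjoints $\rho_y^{i\dagger}=\rho_y^{i\dagger}Q_y$, so the right side is $O(z\sqrt s)$. The squares of the two main terms in Eq. (17) thus differ by $O(\sqrt s)$, which proves it.

## References

[1] I. Bloch, J. Dalibard, W. Zwerger, Rev. Mod. Phys. **80**, 885 (2008).

[2] P. Nozières, S. Schmitt-Rink, J. Low Temp. Phys. **59**, 195 (1985).

[3] L.-M. Duan, Phys. Rev. Lett. **95**, 243202 (2005).

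[4] K. A. Penson, M. Kolb, Phys. Rev. B **33**, 1663 (1986); S. Robaszkiewicz, B. R. Bułka, Phys. Rev. B **59**, 6430 (1999).

[5] O. Fialko, A. Gammal, K. Ziegler, *A strongly attractive Fermi gas in an optical lattice*, arXiv:0904.4334.

[6] D. Mitra et al., arXiv:1705.02039; T. Hartke et al., arXiv:2511.10605.

[7] M. Gall et al., *Simulating a Mott insulator using attractive interaction*, arXiv:1907.09045.

[8] *Double occupancies in confined attractive fermions on optical lattices*, arXiv:1003.0506.

[9] P. Kornilovitch, *Two-particle bound states on a lattice*, arXiv:2305.02548.

[10] E. H. Lieb, Phys. Rev. Lett. **62**, 1201 (1989).

[11] C. Rayudu, T. Misawa, A. Zhao, J. Takahashi, *Lee-Yang theorem for fermions*, arXiv:2609.23942.

[12] A. Mishra, A. Senthilkumar, *Néel order at strong coupling in the half-filled Hubbard model*, arXiv:2612.23527.

[13] R. B. Griffiths, J. Math. Phys. **5**, 1215 (1964); E. H. Lieb, B. Simon, Adv. Math. **23**, 22 (1977).

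[14] P. W. Anderson, Phys. Rev. **83**, 1260 (1951).

[15] B. Fauseweh, *Absence of superconductivity in the half-filled Hubbard model*, arXiv:2612.34872.
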